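# The shape of an Aubry–Mather set determines its hyperbolicity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Arnaud proved that an irrational Mather measure of a twist map has zero Lyapunov exponents if and only if its support is $C^1$-regular almost everywhere for that measure. For $C^{1+\alpha}$ maps we remove the measure from this criterion. The set alone, and even an arbitrarily small piece of it known up to diffeomorphism, decides whether the exponents vanish. Unless the set lies in a $C^1$ graph, it also determines the measure. We then construct $C^\infty$ twist maps with minimizing Aubry–Mather sets that are neither uniformly hyperbolic nor contained in a $C^1$ graph. Their rotation number, exponent and projected length can be prescribed independently.

## 1. Introduction

Let $\mathbb T=\mathbb R/\mathbb Z$ and $\mathbb A=\mathbb T\times\mathbb R$, with first projection $\pi$. As in [A], a *twist map* is an exact symplectic monotone twist $C^1$ diffeomorphism $f$ of $\mathbb A$. An *Aubry–Mather set* is a minimal compact invariant $f$-ordered set.

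An Aubry–Mather set $M$ with irrational rotation number is a Lipschitz graph over $\mathbb T$ or over a Cantor set. It carries a unique invariant probability $\mu$, its *Mather measure*, which has full support and no atoms. We write $\pm\lambda(f,M)$ for the Lyapunov exponents of $\mu$, with $\lambda(f,M)\ge0$.

The *paratingent cone* of a set $X$ at $x$ consists of the limits of vectors $(y_n-z_n)/t_n$, where $y_n,z_n\in X$ tend to $x$ and $t_n>0$. The point $x$ is *regular* if this cone lies in a line. Let $\operatorname{Irr}X$ be the set of the other points. The set $\operatorname{Irr}M$ is $f$-invariant, and it is empty exactly when $M$ lies in a $C^1$ graph.

Throughout, $\alpha\in(0,1)$ is arbitrary, and $C^{1+\alpha}$ means that the derivative is locally $\alpha$-Hölder.

### Known results

**Arnaud's theorem** ([A], Theorem 1 and Propositions 2 and 4 of the arXiv version). *If $\lambda(f,M)=0$, then $\mu(\operatorname{Irr}M)=0$. If $\lambda(f,M)>0$, then $\mu(\operatorname{Irr}M)=1$. The set $M$ is uniformly hyperbolic if and only if $\operatorname{Irr}M=M$.*

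Call $M$ *mixed* if $\emptyset\ne\operatorname{Irr}M\ne M$. For a mixed set, this criterion requires knowing $\mu$. Arnaud points out that a criterion in terms of the set was the original aim. She asks whether two twist maps can induce inequivalent measures on the same set, and whether some set forces them to be equivalent. The higher-dimensional results [A2, Z] compare tangent cones with Green bundles and do not address this issue.

The strongest known examples are as follows.

- Avila and Fayad [AF] constructed a $C^1$ twist map with a non-differentiable minimal invariant curve.
- Wang [W, Theorems 6 and 7] constructed mixed Cantor sets, with zero and with positive exponent, for $C^1$ maps. In his positive-exponent example the derivative satisfies no Hölder condition. These sets lie on invariant circles, where a positive exponent is impossible in class $C^{1+\alpha}$ by Arnaud and Berger [AB].
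- Wang [W, Theorem 8 and Remark 1.2] constructed $C^\infty$ maps with minimizing Cantor sets of positive length, for special families of rotation numbers.

### New results

Let $\operatorname{Sym}M$ be the group of area-preserving $C^{1+\alpha}$ diffeomorphisms of $\mathbb A$ that preserve $M$ and its cyclic order. Both $\operatorname{Sym}M$ and $\operatorname{Irr}M$ depend only on the set $M$.

**Theorem 1.** *Let $M$ be an irrational Aubry–Mather set of a twist map $f$.*

1. *Suppose that $M$ is also an Aubry–Mather set of a twist map $f'$. Assume either that $f,f'$ are $C^{1+\alpha}$, or that $\dim_H\operatorname{Irr}M=0$. If $M$ does not lie in a $C^1$ graph, the two Mather measures are equal.*
2. *If $f$ is $C^{1+\alpha}$, then $\lambda(f,M)>0$ if and only if $\operatorname{Irr}M$ carries a $\operatorname{Sym}M$-invariant probability measure.*

Hyperbolicity is in fact a local invariant of the set.

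**Theorem 2.** *Let $M,M'$ be irrational Aubry–Mather sets of twist maps $f,f'$. Let $\varphi:U\to U'$ be a diffeomorphism between open subsets of $\mathbb A$ with $\varphi(M\cap U)=M'\cap U'\neq\emptyset$. Assume one of the following:*

- *(a) $f,f',\varphi$ are $C^{1+\alpha}$;*
- *(b) $f,f',\varphi$ are $C^1$ and $\dim_H\operatorname{Irr}M=0$.*

*Then $\lambda(f,M)=0$ if and only if $\lambda(f',M')=0$.*

Here $\varphi$ need not preserve area or order, and it need have no relation to the dynamics.

For sets that are not mixed, Theorem 2 follows from Arnaud's theorem. The next result shows that mixed sets of both kinds occur for smooth maps.

**Theorem 3.** *Let $\rho$ be irrational, $\lambda\ge0$ and $\ell\in[0,1)$. There is $V\in C^\infty(\mathbb T)$ such that*
$$f(x,y)=(x+y+V'(x),\;y+V'(x))$$
*has a mixed, action-minimizing Aubry–Mather Cantor set $M$ with rotation number $\rho$, exponent $\lambda(f,M)=\lambda$ and $\operatorname{Leb}(\pi M)=\ell$.*

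For $\lambda>0$ this is a non-uniformly hyperbolic Aubry–Mather set. For $\lambda=0$ it is a set with zero exponents that lies in no $C^1$ graph. So both existence problems raised in [A] are solved in class $C^\infty$, rather than $C^1$. Positive length is obtained for every irrational rotation number, and together with a positive exponent.

Uniformly hyperbolic cantori have dimension zero [M]. By Theorem 1(1), they therefore have the same Mather measure for all $C^1$ twist maps, which answers Arnaud's second question above. The exception in Theorem 1(1) is necessary: for any smooth minimal circle diffeomorphism $h$, the twist map $(x,y)\mapsto(h(x+y),\,y/h'(x+y))$ induces $h$ on $\{y=0\}$.

I do not know whether Theorems 1 and 2 hold for all $C^1$ maps without the dimension hypothesis.

## 2. Self-embeddings force regularity

The following lemma uses random compositions, as in the proof of Sacksteder's theorem in [DKN]. Case (a) is a form of the stable manifold argument of Pesin and Ruelle [R]. Graphs are ordered by their first coordinate.

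**Lemma 4.** *Let $X\subset\mathbb R^2$ be a nonempty compact Lipschitz graph. Let $g_1,\dots,g_m$, with $m\ge2$, be $C^1$ diffeomorphisms defined near $X$ that map $X$ increasingly into itself. Suppose that the sets $g_i(X)$ lie in disjoint vertical strips and that*
$$|\det Dg_i|>m^{-2}\quad\text{on }X.$$
*If (a) the $g_i$ are $C^{1+\alpha}$, or (b) $\dim_H\operatorname{Irr}X=0$, then $\operatorname{Irr}X=\emptyset$.*

**Proof.** Give $\{1,\dots,m\}^{\mathbb Z}$ the uniform Bernoulli measure, and let $\sigma$ be the shift. Put
$$g^n_\omega=g_{\omega_{n-1}}\circ\dots\circ g_{\omega_0},\qquad X_n(\omega)=g_\omega^n(X).$$
The $m^n$ possible sets $X_n$ lie in disjoint vertical strips. Since $X$ is a Lipschitz graph, $\mathbb E\operatorname{diam}X_n\le Cm^{-n}$. By Borel–Cantelli, almost surely
$$\operatorname{diam}X_n\le n^2m^{-n}\quad\text{for large }n.\tag{1}$$
The nested sets $X_n(\sigma^{-n}\omega)$ almost surely shrink to a point $x(\omega)$, and $x(\sigma\omega)=g_{\omega_0}(x(\omega))$.

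Let $\chi_1\le\chi_2$ be the exponents of the cocycle $A(\omega)=Dg_{\omega_0}(x(\omega))$, and let $\bar\chi=(\chi_1+\chi_2)/2$. The Jacobian hypothesis gives $\bar\chi>-\log m$. By (1) and the ergodic theorem, almost surely
$$\tfrac1n\log|\det Dg_\omega^n(y)|\to2\bar\chi\quad\text{for every }y\in X.$$
If $y$ has two independent paratingent vectors, then $|\det Dg^n_\omega(y)|\le C_y\operatorname{Lip}(g^n_\omega|_X)^2$. It therefore suffices to prove that almost surely
$$\limsup_n\tfrac1n\log\operatorname{Lip}(g_\omega^n|_X)<\bar\chi.\tag{2}$$

*Case (a).* Choose $\varepsilon>0$ with $\chi_2-2\varepsilon>-\log m$. If $\chi_1<\chi_2$, require also $4\varepsilon<\chi_2-\chi_1$. Fix a typical $\omega$ and put $A_n=A(\sigma^n\omega)$.

The Oseledets–Pesin reduction theorem [KH, Theorem S.2.10] gives invariant splittings $\mathbb R^2=E_n\oplus F_n$. These are two lines if $\chi_1<\chi_2$, and $E_n=0$ otherwise. It also gives norms $|v|_n=\max(|v^E|_n,|v^F|_n)$, within factors $e^{o(n)}$ of the Euclidean norm, such that
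$$|A_nv|_{n+1}\le e^{\chi_1+\varepsilon}|v|_n\ \text{ on }E_n,\qquad |A_nv|_{n+1}\ge e^{\chi_2-\varepsilon}|v|_n\ \text{ on }F_n.$$

For $y\ne z$ in $X$, put $v_n=g_\omega^ny-g^n_\omega z$. Since $x(\sigma^n\omega)\in X_n$, for large $n$ we have
$$|v_{n+1}-A_nv_n|_{n+1}\le e^{o(n)}(\operatorname{diam}X_n)^\alpha\,|v_n|_n.$$
The factor on the right tends to zero by (1). So there is $n_0$, independent of $y,z$, such that for $n\ge n_0$:

- $|v^E_{n+1}|_{n+1}\le e^{\chi_1+2\varepsilon}|v_n|_n$;
- if $|v_n^F|_n\ge|v_n^E|_n$, then $|v_{n+1}^F|_{n+1}\ge e^{\chi_2-2\varepsilon}|v_n|_n$.

If $|v_n^F|_n\ge|v_n^E|_n$ held at one time $n\ge n_0$, it would persist. Then $v_n$ would have exponential rate at least $\chi_2-2\varepsilon$, contradicting (1). Hence $|v_n^F|_n<|v_n^E|_n$ for all $n\geq n_0$.

In particular $\chi_1<\chi_2$, and $|v_{n+1}|_{n+1}\le e^{\chi_1+2\varepsilon}|v_n|_n$ for $n\ge n_0$. Since $\chi_1+2\varepsilon<\bar\chi$, this proves (2).

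*Case (b).* The $g_i$ are bi-Lipschitz on $X$ and have disjoint compact images. So the $m^n$ sets $X_n$ are at mutual distances at least $c\Lambda^{-n}$, for some $c>0$ and $\Lambda>1$. Each contains $x(\omega)$ with probability $m^{-n}$. The law of $x(\omega)$ therefore gives mass $O(\delta^{\log m/\log\Lambda})$ to balls of radius $\delta$, and it vanishes on sets of dimension zero.

Thus $x(\omega)$ is almost surely a regular, non-isolated point of $X$. Consequently
$$\log\frac{|g_{\omega_0}y-g_{\omega_0}z|}{|y-z|}$$
has a limit $a(\omega)$ as $y\ne z$ tend to $x(\omega)$ in $X$. Let $e_\delta(\omega)$ be the supremum of its distance from $a(\omega)$ over $y\neq z$ in $X\cap B(x(\omega),\delta)$. These functions are uniformly bounded, so $\mathbb E e_\delta\to0$ as $\delta\to0$.

Apply the ergodic theorem to $a$ and $e_\delta$, and use (1). Almost surely,
$$\frac1n\log\frac{|g_\omega^ny-g_\omega^nz|}{|y-z|}\to\mathbb Ea\quad\text{uniformly in }y\ne z.$$
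By (1), $\mathbb Ea\le-\log m<\bar\chi$. This proves (2). ∎

## 3. Proofs of Theorems 1 and 2

An *arc* of $M$ is a set $M\cap\pi^{-1}[a,b]$ of positive measure, with $b-a<1$. We regard it as an ordered subset of $\mathbb R^2$. Let $\mu,\mu'$ be the Mather measures of $(f,M)$ and $(f',M')$.

**Proposition 5.** *Under the hypotheses of Theorem 2, suppose that $\operatorname{Irr}M\ne\emptyset$ and that $\varphi$ maps an arc $I$ of $M$ monotonically onto an arc $I'$ of $M'$. Put*
$$D=\max_I|\det D\varphi|\big/\min_I|\det D\varphi|.$$
*Then, for all arcs $A,B\subset I$,*
$$\frac{\mu'(\varphi A)}{\mu(A)}\le\sqrt D\;\frac{\mu'(\varphi B)}{\mu(B)}.\tag{3}$$
*In particular, $\varphi^*\mu'$ and $\mu$ are equivalent on $I$, and they are proportional if $D=1$.*

**Proof.** Define $\tau:I\to[0,\mu(I)]$ by $\tau(x)=\mu\{y\in I:y\le x\}$, and define $\tau'$ on $I'$ in the same way. These continuous monotone surjections identify only the two ends of each gap. So $\varphi$ induces a homeomorphism $\psi$ with $\psi\tau=\tau'\varphi$.

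Below, intervals are compact, nondegenerate and interior to $\tau(I)$. We write $I_\Delta=\tau^{-1}\Delta$. In the coordinate $\tau$, the map $f$ is an irrational rotation. Hence:

($*$) If $|\Delta|<|\widetilde\Delta|$, some iterate of $f$ maps $I_\Delta$ increasingly into $I_{\widetilde\Delta}$.

The same holds for $f'$ in the coordinate $\tau'$.

Suppose that (3) fails. By continuity there are intervals $\Delta_1,\Delta_2$ and numbers $a_1,a_2>0$ with
$$|\psi\Delta_1|>a_1|\Delta_1|,\qquad|\psi\Delta_2|<a_2|\Delta_2|,\qquad K:=a_1/a_2>\sqrt D.$$
Let $s$ be small. Packing $\Delta_2$ with intervals of length $s$, we find one whose $\psi$-image is shorter than $a_2s$. Covering $\Delta_1$ by subintervals of length $s/K$, we find one whose $\psi$-image is longer than $a_1s/K=a_2s$.

Now let $\Delta$ be sufficiently short, and let $|\widetilde\Delta|>|\Delta|/K$. Take $s$ slightly larger than $|\Delta|$ and apply ($*$) three times, passing through the two intervals just found. We obtain a map
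$$f^{n_3}\circ\varphi^{-1}\circ f'^{\,n_2}\circ\varphi\circ f^{n_1},$$
defined near $I_\Delta$, that sends $I_\Delta$ increasingly into $I_{\widetilde\Delta}$. Since $f$ and $f'$ preserve area, its Jacobian on $I_\Delta$ is at least $1/D$ in absolute value.

Fix $K_1\in(\sqrt D,K)$ and positive integers $k,m$ with $D^{k/2}<m<K_1^k$. A short interval $\Delta$ contains $m$ disjoint intervals of length $|\Delta|K_1^{-k}$. A composition of $k$ maps as above sends $I_\Delta$ into the arc over any one of them. These $m$ compositions have Jacobians at least $D^{-k}>m^{-2}$ in absolute value.

Lemma 4 gives $\operatorname{Irr}I_\Delta=\emptyset$. So $M$ is regular on a nonempty relatively open set. By invariance and minimality it is regular everywhere, a contradiction. ∎

**Proof of Theorem 1.** For (1), apply Proposition 5 with $\varphi=\mathrm{id}$. The two measures are proportional on every arc. Any two sufficiently short arcs lie in a common arc, so the factor is constant, and it equals $1$.

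For (2), suppose that $\lambda(f,M)>0$. Then $\mu(\operatorname{Irr}M)=1$. The same argument, with $f'=f$ and $\varphi\in\operatorname{Sym}M$, shows that $\mu$ is $\operatorname{Sym}M$-invariant.

Conversely, a $\operatorname{Sym}M$-invariant probability on $\operatorname{Irr}M$ is $f$-invariant, so it equals $\mu$. Arnaud's theorem then gives $\lambda(f,M)>0$. ∎

**Proof of Theorem 2.** The map $\varphi$ sends $\operatorname{Irr}M\cap U$ onto $\operatorname{Irr}M'\cap U'$. Every orbit in $M$ meets $U$, and every orbit in $M'$ meets $U'$. So if $M$ is everywhere regular, or everywhere irregular, the same holds for $M'$. Arnaud's theorem settles these cases.

Suppose that $M$ is mixed, and take a regular point $x\in M\cap U$. Its paratingent line and the image of that line under $D\varphi$ are both non-vertical, because $M$ and $M'$ are Lipschitz graphs. Hence $(\pi\varphi y-\pi\varphi z)/(\pi y-\pi z)$ has a nonzero limit as $y\ne z$ tend to $x$ in $M$.

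Thus $\varphi$ is monotone on $M$ near $x$, and the preimage of a small arc $I'$ around $\varphi(x)$ is an arc $I$. By Proposition 5,
$$\mu(I\cap\operatorname{Irr}M)=0\iff\mu'(I'\cap\operatorname{Irr}M')=0.$$
Arnaud's theorem completes the proof. ∎

## 4. A Jacobi operator with prescribed exponent

We turn to Theorem 3. As in the piecewise parabolic model of Percival [P] and Aubry, the gap lengths will be given by a Green function. We lower the coefficient of a Jacobi operator almost to its critical value on a nested family of intervals. The changes decrease fast enough to give a $C^\infty$ map, yet each has a controlled effect on the exponent.

In this section, "orbit" refers to $t\mapsto t+\rho$ on $\mathbb T$.

### 4.1. Green functions

Let $\mathcal A$ be the Banach algebra of operators
$$(Gv)(t)=\sum_{n\in\mathbb Z}G(t,n)\,v(t+n\rho),\qquad\|G\|=\sum_n\sup_t|G(t,n)|<\infty,$$
with Borel coefficients. Bounded functions act by multiplication. Put $|G|_t=\sum_n|G(t,n)|$, so that $|GG'|_t\le|G|_t\|G'\|$. Define
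$$(H_qv)(t)=q(t)v(t)-v(t+\rho)-v(t-\rho).$$

Fix a constant $q_0\ge10$ with $q_0>2\cosh\lambda$. Call a step function $q\le q_0$ *admissible* if $H_q$ has an inverse $G\in\mathcal A$ with nonnegative coefficients. The identity $GH_q=1$ reads
$$q(t+n\rho)G(t,n)-G(t,n+1)-G(t,n-1)=\delta_{n0}.\tag{4}$$
It gives $q>0$, $G(t,0)\ge1/q_0$ and $G(t,n)\ge G(t,n\pm1)/q_0$. Set
$$d(t)=1/G(t,0),\qquad u(t,n)=d(t)G(t,n),\qquad r(t)=u(t,1),\qquad s(t)=u(t,-1).$$
Then $r,s\in[1/q_0,q_0]$ and $d=q-r-s$.

Two solutions of the homogeneous recurrence that tend to zero at the same end have zero Wronskian, so they are proportional. Therefore, for $n\ge0$,
$$\frac{u(t,n+1)}{u(t,n)}=r(t+n\rho),\qquad\frac{u(t,-n-1)}{u(t,-n)}=s(t-n\rho),\tag{5}$$
and
$$q(t)=r(t)+\frac1{r(t-\rho)}=s(t)+\frac1{s(t+\rho)}.\tag{6}$$
Put $L=-\int_{\mathbb T}\log r$.

**Lemma 6.** *We have $\int\log s=-L$. Suppose that $q'=q-p$ is also admissible, with $p\ge0$, and mark its data with primes. Then $r'\ge r$, $s'\ge s$, $d'\le d-p$, and*
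$$\int\log\frac d{d-p}\;\le\;L-L'\;\le\;\int\log\frac{d'+p}{d'}.\tag{7}$$

**Proof.** By (4), the Wronskian $u'(t,n+1)u(t,n)-u'(t,n)u(t,n+1)$ is nonincreasing for $n\ge0$. It tends to zero, so its initial value $r'(t)-r(t)$ is nonnegative. Likewise $s'\ge s$. Thus $e=q-r'-s$ satisfies $d'+p\le e\le d$.

Put $z(t)=1-r'(t)s(t+\rho)$. By (6),
$$e(t)=\frac{z(t)}{s(t+\rho)},\qquad e(t)-p(t)=\frac{z(t-\rho)}{r'(t-\rho)}.$$
All these functions are bounded above and away from zero. Hence
$$\int\log\frac e{e-p}=\int\log r'-\int\log s.$$
The case $p=0$ gives the first assertion. Then (7) follows from the bounds on $e$. ∎

Suppose that $q(t+n\rho)=q(t'+n\rho)$ for $|n|\le N$. The resolvent identity for the Jacobi matrices along the orbits of $t$ and $t'$ gives
$$\sum_n|G(t,n)-G(t',n)|\le q_0\|G\|\sum_{|n|>N}G(t,n).\tag{8}$$
So $r$ and $s$ are continuous at every point whose orbit avoids the jumps of $q$. In particular $\log r$ and $\log s$ are Riemann integrable, and their Birkhoff averages converge uniformly. If $L>0$, then (5) yields
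$$G(t,n)\le C_q\,e^{-L|n|/2}\quad\text{for all }t,n.\tag{9}$$

### 4.2. The induction

The constant $q_0$ is admissible. It has $u_0(t,n)=r_0^{|n|}$, where $r_0=e^{-L_0}<1/9$ and $2\cosh L_0=q_0$. Thus $L_0>\lambda$. Put
$$J_0=[1/3,2/3],\qquad Y_0=\{0\},\qquad\varepsilon_k=q_02^{-k^2}.$$

**Lemma 7.** *For $k\ge1$ there are admissible functions $q_k=q_{k-1}-p_k$, sets $J_k$ and points $t_k^\pm$ with the following properties, where $Y_k=Y_{k-1}\cup\partial J_k\cup\{t_k^+,t_k^-\}$.*

1. *The set $J_k$ consists of $2^k$ disjoint closed intervals of length at most $2^{-k}$, two in the interior of each component of $J_{k-1}$. The point $0$ and the points of $\partial J_1\cup\dots\cup\partial J_k$ lie on distinct orbits.*
2. *The function $p_k$ vanishes off $J_k$, is constant on each component, and satisfies $0\le p_k\le\varepsilon_{k-1}$. Moreover $d_k\le\varepsilon_k$ on $J_k$.*
3. *$|u_k-u_{k-1}|_t\le2^{-k}/5$ for $t\in J_k\cup Y_{k-1}$.*
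4. *$0<L_k-\lambda\le0.99\,(L_{k-1}-\lambda)$.*
5. *For a fixed $\beta_0\in\partial J_1$, the point $t_k^\pm$ belongs to $\{\beta_0\pm n\rho:n\ge1\}$ and lies within $1/(k+3)$ of $0$. Also $r_k(t_k^+)<1/2$ and $s_k(t_k^-)<1/2$.*

**Proof.** Suppose that stage $k\ge0$ is complete. Drop the index $k$ from $q,G,u,d,L$, and use primes for stage $k+1$. Let $N\to\infty$ through the integers for which $N+1$ is a continued fraction denominator of $\rho$. Constants below may depend on stage $k$, but not on $N$. Put
$$P=2^{k+3},\qquad\delta=\frac1{10PN},\qquad\theta=e^{-LN/2},\qquad\eta=e^{-(L-\lambda)N/4}.$$
Both $\eta$ and $\theta/\eta$ tend to zero.

*Choice of the intervals.* Fix $2^{k+1}$ disjoint closed intervals $I_i$, two in the interior of each component of $J_k$. Choose $c_i\in I_i$ successively so that
$$\operatorname{dist}(c_i,y+n\rho)>2\delta\quad\text{for }|n|\le N,\ y\in Y_k\cup\{c_1,\dots,c_{i-1}\}.$$
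There are at most $P$ such points $y$. By uniform equidistribution, the excluded part of $I_i$ has measure at most
$$4\delta P(2N+1)(|I_i|+o(1))=(0.8+o(1))|I_i|.$$
So the choice is possible. Avoiding countably many further values, and noting that $2\delta$ is rational, we can place the points $c_i\pm\delta$ on new, distinct orbits.

Let $J=J_{k+1}=\bigcup_i[c_i-\delta,c_i+\delta]$. For large $N$, property 1 holds and $|J|=1/(20N)$. Our choice of $N$ gives $\operatorname{dist}(n\rho,\mathbb Z)>1/(2N+2)>2\delta$ for $0<|n|\le N$. Consequently
$$(J+n\rho)\cap J=\emptyset\ \ (0<|n|\le N),\qquad(J+n\rho)\cap Y_k=\emptyset\ \ (|n|\le N).\tag{10}$$

*The new inverse.* Let $p=p_{k+1}$ equal $(1-\eta)d(c_i)$ on the $i$-th component of $J$, and zero elsewhere. Then $0\le p\le\varepsilon_k$.

The jumps of $q$ lie in $Y_k$. So (8), (9) and (10) give $G(t,0)=G(c_i,0)+O(\theta)$ on the $i$-th component. Using (9) and (10) again,
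$$T:=1_JGp=(1-\eta)1_J+O(\theta)\quad\text{in }\mathcal A.\tag{11}$$
Thus $\|T\|<1$ for large $N$. The operator $R=\sum_{j\ge0}T^j1_J$ has nonnegative coefficients. It is the inverse of $1_J-T$ in the algebra $1_J\mathcal A1_J$, so $\eta R=1_J+o(1)$.

Direct multiplication, using $R-TR=R-RT=1_J$, shows that
$$G'=G+GpRG$$
is the inverse of $H_q-p$. Hence $q'=q-p$ is admissible.

*Estimates.* We have $1_JG'=RG$, so $|\eta G'-G|_t=o(1)$ uniformly on $J$. It follows that, uniformly on $J$,
$$|u'-u|_t=o(1),\qquad d'=\eta d\,(1+o(1)).$$
For $t\in Y_k$, (9) and (10) give
$$|G'-G|_t\le|Gp|_t\,\|RG\|=O(\theta/\eta)=o(1).$$
This proves properties 2 and 3 for large $N$.

By (11), $p/d=1-\eta+O(\theta)$ on $J$. So both fractions in (7) equal $\eta^{-1}(1+o(1))$ on $J$, and they equal $1$ off $J$. Therefore
$$L-L'=|J|\bigl(\log\eta^{-1}+o(1)\bigr)=\frac{L-\lambda}{80}+o(1).$$
This proves property 4. Fix $N$ large enough.

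Finally, property 3 at $t=0$ gives $r'(0),s'(0)<1/9+1/5<1/2$. Both functions are continuous at $0$, and both half-orbits of $\beta_0$ are dense. So we can choose $t_{k+1}^\pm$ as in property 5. ∎

### 4.3. The limit

Let $C=\bigcap_kJ_k$, a Cantor set, and let $B=\bigcup_{k\ge1}\partial J_k$.

The functions $q_k$ converge uniformly to a function $q$. By Lemma 6, $r_k\uparrow r$, $s_k\uparrow s$ and $d_k\downarrow d$. By (5), $u_k$ converges pointwise to a positive function $u$. The identities (5) and (6) pass to the limit, and
$$q(t+n\rho)u(t,n)-u(t,n+1)-u(t,n-1)=d(t)\delta_{n0}.\tag{12}$$
Property 3 applies at every stage to each point of $C\cup B$, and at every stage after the $k$-th to $t_k^\pm$. Lemma 7 therefore gives
$$\int\log r=-\lambda,\tag{13}$$
$$|u|_t\le2\ \text{ on }C\cup B,\qquad d=0\ \text{ on }C,\qquad0\le d\le\varepsilon_k\ \text{ on }\partial J_k,\tag{14}$$
$$r(t_k^+)<1,\qquad s(t_k^-)<1,\qquad q(t_k^\pm)=q_0.\tag{15}$$

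## 5. Proof of Theorem 3

We first build a circle homeomorphism $h$ and use the classical formula $V_0'=h+h^{-1}-2\,\mathrm{id}$ of Herman and Mather. Positive Jacobi fields, and an identity like (16), are used in this way in [W]. Our $V_0$ is only $C^{1,1}$, and we smooth it by raising it inside the gaps.

### 5.1. The Cantor set

Let $\kappa$ be the sum of a finite non-atomic measure on $C$ and of masses $\kappa_04^{-k}$ at the points of $\partial J_k$, for $k\ge1$. Define
$$\nu(E)=\int\sum_nu(t,n)1_E(t+n\rho)\,d\kappa(t).$$
By (14), $\nu$ is a finite measure on $\mathbb T$. Scale the two parts of $\kappa$ so that the non-atomic part of $\nu$ has mass $\ell$ and the atomic part has mass $1-\ell$.

The points of $B$ lie on distinct orbits, so the atoms are exactly
$$\nu\{\beta+n\rho\}=\kappa\{\beta\}\,u(\beta,n),\qquad\beta\in B,\ n\in\mathbb Z.$$
They form a dense invariant set. By (12) and (14),
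$$\nu(E+\rho)+\nu(E-\rho)=\int_E\tilde q\,d\nu,\qquad\tilde q=q-d\,1_B.\tag{16}$$

Lift everything periodically to $\mathbb R$. Let $\tau:\mathbb R\to\mathbb R$ be the continuous nondecreasing map with $\tau(0)=0$ that sends Lebesgue measure to $\nu$. It satisfies $\tau(x+1)=\tau(x)+1$. The fibre $\Gamma_t=\tau^{-1}(t)$ is an interval of length $\nu\{t\}$.

Define $h$ by mapping each $\Gamma_t$ affinely and increasingly onto $\Gamma_{t+\rho}$. This increasing bijection is the lift of a circle homeomorphism with rotation number $\rho$. The set
$$K=\mathbb R\setminus\bigcup_t\operatorname{int}\Gamma_t$$
projects to a Cantor set of measure $\ell$. Each point of $K\cap\Gamma_t$ is the limit of $\Gamma_{t'}$ as $t'\to t$ from one side. Hence $h$ is minimal on $K/\mathbb Z$.

For every bounded interval $I$,
$$|hI|+|h^{-1}I|=\int_I\tilde q\circ\tau\,dx.$$
Indeed, (16) gives this for unions of fibres and for subintervals of one fibre, and $I$ is a union of at most three such pieces. In particular $h$ is bi-Lipschitz.

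The function $h+h^{-1}-2\,\mathrm{id}$ has mean zero, as it does for every lift of an orientation-preserving circle homeomorphism. It therefore has a periodic $C^{1,1}$ primitive $V_0$, and
$$V_0''=\tilde q\circ\tau-2\quad\text{almost everywhere.}$$

### 5.2. Smoothing

Fix a smooth function $\zeta:[0,1]\to[0,1]$ equal to $0$ near $0$ and to $1$ near $1$. For $\beta\in\partial J_k$, write $\Gamma_\beta=[a,b]$, so that $b-a=\kappa_04^{-k}$. Put
$$c_\pm=p_k(\beta)-p_k(\beta\pm)+d(\beta),$$
where $p_k(\beta\pm)$ are the one-sided limits. Since $J_k$ is closed, $0\le c_\pm\le2\varepsilon_{k-1}$. On $[a,b]$ define
$$w_\beta(x)=\frac{c_-}2(x-a)^2\Bigl(1-\zeta\bigl(\tfrac{x-a}{b-a}\bigr)\Bigr)+\frac{c_+}2(x-b)^2\,\zeta\bigl(\tfrac{x-a}{b-a}\bigr),$$
and extend it by zero to the rest of the circle.

These functions are nonnegative and $C^{1,1}$, with disjoint supports and uniformly bounded second derivatives. So $V=V_0+\sum_{\beta\in B}w_\beta$ is $C^{1,1}$, and
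$$V\ge V_0\ \text{ everywhere},\qquad V=V_0\ \text{ and }\ V'=V_0'\ \text{ on }K.\tag{17}$$
Almost everywhere,
$$V''=q_0-2+\sum_{k\ge1}W_k,\qquad W_k=-p_k\circ\tau+\sum_{\beta\in\partial J_k}\bigl(w_\beta''-d(\beta)\bigr)1_{\Gamma_\beta}.$$

Outside the finitely many intervals $\Gamma_\beta$ with $\beta\in\partial J_k$, the function $W_k$ is locally constant. By the choice of $c_\pm$, it equals $-p_k(\beta-)$ on both sides of $a$, and $-p_k(\beta+)$ on both sides of $b$. So $W_k$ is smooth, once its values at these endpoints are corrected. Scaling gives
$$\|W_k\|_{C^j}\le C_j\,\varepsilon_{k-1}4^{kj}.$$
For each $j$ this is summable in $k$. Hence $V\in C^\infty(\mathbb T)$, and
$$V''(x)+2=q(\tau(x))\quad\text{whenever }\tau(x)\notin B.\tag{18}$$

### 5.3. Properties of the invariant set

Let $M=\{(x,\,x-h^{-1}x):x\in K\}/\mathbb Z$. By (17),
$$f(x,\,x-h^{-1}x)=(hx,\,hx-x)\quad\text{for }x\in K.$$
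So $M$ is an Aubry–Mather Cantor set with rotation number $\rho$ and projected length $\ell$.

**It is minimizing.** Choose a function $Q$ with $Q'=\mathrm{id}-h^{-1}$, and put
$$\Phi(x,x')=\tfrac12(x'-x)^2+V_0(x)+Q(x)-Q(x').$$
Then $\partial_{x'}\Phi=h^{-1}(x')-x$ and $\partial_x\Phi=h(x)-x'$. So $\Phi$ is constant on the Lipschitz graph of $h$ and attains its minimum there.

Every finite $h$-orbit segment therefore minimizes $\sum\bigl(\frac12(x_{n+1}-x_n)^2+V_0(x_n)\bigr)$ among segments with the same endpoints. By (17), segments in $K$ remain minimizing when $V_0$ is replaced by $V$. The resulting sum is the action of $f$.

**Its exponent is $\lambda$.** For $t\notin B+\mathbb Z\rho$, exactly one point $z(t)\in M$ lies over $\Gamma_t$. The Mather measure is the image of Lebesgue measure under $z$. By (18), the tangent orbits at $z(t)$ are the sequences $(\xi_n,\,\xi_n-\xi_{n-1})$ with
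$$\xi_{n+1}+\xi_{n-1}=q(t+n\rho)\xi_n.$$
By (6), the rule $\xi_0=1$, $\xi_{n+1}=r(t+n\rho)\xi_n$ defines a solution. By (13), it has exponent $-\lambda$ for almost every $t$. Since $f$ preserves area, $\lambda(f,M)=\lambda$.

**It has a regular point.** Since $C$ is uncountable, we can choose $t\in C\setminus(B+\mathbb Z\rho)$. By (12) and (14), $\xi_n=u(t,n)$ gives a nonzero tangent orbit that is bounded in both time directions. So $M$ is not uniformly hyperbolic, and $\operatorname{Irr}M\ne M$ by Arnaud's theorem.

**It has an irregular point.** The chord of $M$ across a gap $\Gamma_t$ has slope $1-|\Gamma_{t-\rho}|/|\Gamma_t|$. By (5), (6) and (15), this slope is
$$1-s(t_k^-)>0\quad\text{at }t=t_k^-,\qquad\qquad1-q_0+r(t_k^+)<-8\quad\text{at }t=t_k^+.$$
Both families of chords shrink to $z(0)$, because $t_k^\pm\to0$ and $0$ is not an atom of $\nu$. Thus $z(0)\in\operatorname{Irr}M$, and $M$ is mixed. ∎
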